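\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\rt}{\operatorname{root}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\title{The Order of the Critical Coupling in Laminated Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identical Pirogov--Sinai models on $\Z^d$ are stacked and coupled by a nearest neighbour transversal interaction that favours equal spins. An explicit function $\kappa$ of the temperature and the coupling is shown to govern phase coexistence at all temperatures. If $\kappa$ is large, the model has the full phase diagram and no other periodic phases. If $\kappa$ is small, the phases of the ground states cannot all coexist. No symmetry is assumed. For $d\ge2$ the Peierls condition cannot be omitted.
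\end{abstract}

\section{Introduction}

A laminated model consists of copies of a lattice model on $\Z^d$, with consecutive copies coupled site by site with strength $\lambda$. Pechersky, Petrova and Pirogov \cite{PPP} considered a Potts coupling, and layers that have finitely many periodic ground states and satisfy the Peierls condition. They obtained the phase diagram of the Pirogov--Sinai theory \cite{PS} at every inverse temperature $\beta$, for $\lambda>\lambda_0(\beta)$. Their conditions require $\lambda$ to be at least of order $\beta^{-2}$ for small $\beta$, and of order $\beta^{-1}$ for large $\beta$.

We determine the order of the coupling $\lambda_c(\beta)$ that is really needed:
\begin{equation}\label{asym}
\begin{aligned}
\lambda_c(\beta)&=\frac{\log(1/\beta)+O(1)}{v\beta}&&\text{as }\beta\to0,\ d\ge1,\\
\lambda_c(\beta)&\asymp\beta^{-1}e^{-\beta\sigma}&&\text{as }\beta\to\infty,\ d=1,\\
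\lambda_c(\beta)&=0&&\text{for large }\beta,\ d\ge2.
\end{aligned}
\end{equation}
Here $v$ and $\sigma$ are explicit wall energies, and $v=1$ in the Potts case. The coupling may be any nearest neighbour interaction whose periodic ground states are exactly the constant configurations. We also prove that the list of periodic phases is complete, in a region of parameters that does not depend on $\lambda$.

For strong coupling we use the vertical aggregation of \cite{PPP}. The gain comes from counting the jumps in a column, as is done in imaginary time in the quantum Pirogov--Sinai theory \cite{BKU,DFF}. The main new step concerns weak coupling, where the interaction between layers can be much smaller than the free energy of fluctuations inside a layer. There we sum out the small contours, in the spirit of restricted ensembles \cite{BKL}, and aggregate horizontally. In both cases we then apply Zahradn\'\i k's truncation \cite{Z}. Among related results, weakly coupled Ising chains with Kac potentials were treated in \cite{FMMPV}, and stratified phases of low temperature models in \cite{HZ}.

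The model is defined in Section 2 and the results are stated in Section 3. Section 4 constructs the phase diagram. Section 5 shows that the hypotheses are needed.

\section{Definitions}

Distances on lattices are taken in the maximum norm. Sites at distance $1$ are \emph{adjacent}, and connectedness refers to this relation. Sets at distance greater than $1$ are \emph{distant}. By $\partial\Lambda$ we denote the set of sites outside $\Lambda$ adjacent to $\Lambda$. The spin space $S$ is finite. Unless stated otherwise, positive constants $c,C$ depend only on the potentials introduced below, and not on $\beta,\lambda,\mu$.

For a real function $u(a,a')$ on pairs of distinct elements of a finite set, let $\mathfrak m(u)$ be the minimum of
\[
k^{-1}\bigl(u(a_1,a_2)+\dots+u(a_{k-1},a_k)+u(a_k,a_1)\bigr)
\]
over all cycles of $k\ge2$ distinct elements. There is a function $g$ such that
\begin{equation}\label{gauge}
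u(a,a')+g(a)-g(a')\ge\mathfrak m(u)\qquad(a\ne a').
\end{equation}
Indeed, let $g(a)$ be the least weight of a path ending at $a$, for the edge weights $u-\mathfrak m(u)$.

\subsection{Horizontal model}

The assumptions on a layer are those of \cite{PPP}. Its Hamiltonian is
\[
H_g=H^0+\sum_{k=1}^{r-1}\mu_kH_k,\qquad r\ge2,
\]
where all terms are given by periodic finite range potentials on $\Z^d$. The Hamiltonian $H^0$ has exactly $r$ periodic ground states $s_1,\dots,s_r$ and satisfies the \emph{Peierls condition}. This means that the relative energy of a finite perturbation of $s_q$ is at least a positive constant times the number of cubes, of a fixed large size, on which it agrees with no ground state. The family is \emph{non-degenerate}: if $E_q(\mu)$ is the specific energy of $s_q$, then $\mu\mapsto(E_q(\mu)-E_r(\mu))_{q<r}$ is a linear automorphism of $\R^{r-1}$.

\subsection{Vertical model}

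The vertical potential is $\lambda V(a,a')$, $a,a'\in S$, where $\lambda>0$ and
\[
V(a,a)=0,\qquad v:=\mathfrak m(V)>0 .
\]
The function $V$ need not be symmetric. Adding $g(a)-g(a')$ to it does not change the Gibbs distributions, so by \eqref{gauge} we may assume that $V(a,a')\ge v$ for $a\ne a'$. The Potts potential is $V(a,a')=\mathbf 1\{a\ne a'\}$.

\subsection{Laminated model}

The Hamiltonian on $\Z^{d+1}=\Z^d\times\Z$ is
\[
H(s)=\sum_{k}H_g(s(\cdot,k))+\lambda\sum_{x,k}V\bigl(s(x,k),s(x,k+1)\bigr).
\]
We write $K=\beta\lambda$. A \emph{pure phase} is an extreme point of the set of periodic Gibbs distributions for $\beta H$. A distribution $\nu$ is \emph{$\delta$-close to $s_q$} if $\nu(s(x,k)\ne s_q(x))\le\delta$ for all $(x,k)$.

Group the sites of each layer into large cubes whose side is a multiple of all the periods. This preserves $v$ and the properties of $V$, and changes $\delta$ by at most a constant factor. We may therefore work in the following \emph{normal form}. The ground states are the constants $q\in\{1,\dots,r\}\subset S$. The horizontal Hamiltonian is $\sum_xh_\mu(s,x)$, where $h_\mu$ is translation invariant and depends on the spins within distance $1$ of $x$. A site $x$ of a layer is \emph{$q$-correct} if all these spins equal $q$, and then $h_\mu(s,x)=E_q(\mu)$. We normalize $E_q(0)=0$. If $I(s)$ is the set of sites that are correct for no $q$, then for some $\theta>0$
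\begin{equation}\label{peierls}
\sum_{x\in I(s)}h_0(s,x)\ge\theta|I(s)|
\end{equation}
for every finite perturbation $s$ of a ground state. Put $\bar V=\max V$.

For $d=1$ and $q\ne q'$, let $\sigma(q,q')$ be the minimum of $\sum_xh_0(s,x)$ over configurations equal to $q$ far to the left and to $q'$ far to the right. Appending a fixed return to $q$ and using \eqref{peierls} gives
\begin{equation}\label{wall}
\sum_xh_0(s,x)\ge\theta|I(s)|-C,
\end{equation}
so the minimum exists. The \emph{wall energy} is $\sigma=\mathfrak m(\sigma(\cdot,\cdot))$. By \eqref{peierls}, $\sigma\ge\theta$.

We use the following standard facts \cite[Chapters 14--16]{G}. Let a finite range interaction be invariant under a subgroup $G$ of finite index. Its $G$-invariant Gibbs distributions are the maximizers of specific entropy minus specific energy, and the maximum is the pressure. The extreme maximizers are ergodic. The right derivative of the pressure under a $G$-invariant local perturbation of the logarithm of the Boltzmann weight is the largest mean density of that perturbation over the maximizers. For translation invariant $\nu$ we write
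\[
F_\mu(\nu)=\ent(\nu)-\beta\nu(h_\mu)-K\nu(V),\qquad P(\mu)=\max_\nu F_\mu(\nu).
\]

\section{Main result}

Define
\[
\kappa=\kappa(\beta,\lambda)=\begin{cases}(e^{\beta\sigma}-1)(e^{\beta\lambda v}-1),&d=1,\\ \beta e^{\beta\lambda v},&d\ge2.\end{cases}
\]
Let $U\subset\R^{r-1}$ be the open ball about the origin of radius $\mu_0$ if $d\ge2$, and of radius $\mu_0/(1+\beta)$ if $d=1$. The constant $\mu_0\in(0,1]$ depends only on the horizontal potentials and is fixed in \eqref{peierlsmu}. Let $O_r=\{a\in\R^r:\min_qa_q=0\}$.

\begin{theorem}\label{main}
For every sufficiently small $\delta>0$ there is $C(\delta)$ such that the following holds for all $\beta,\lambda>0$ with $\kappa\ge C(\delta)$. There is a bi-Lipschitz homeomorphism $J$ of $U$ onto a neighbourhood of the origin in $O_r$ such that, for each $\mu\in U$:
\begin{itemize}
\item[{\rm a)}] for every $q$ with $J_q(\mu)=0$ there is a pure phase $\nu_q$ that is $\delta$-close to $s_q$;
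\item[{\rm b)}] every periodic Gibbs distribution is a convex combination of these phases.
\end{itemize}
\end{theorem}

In particular all $r$ phases coexist at some $\mu\in U$. The condition on $\kappa$ is optimal apart from the value of the constant.

\begin{theorem}\label{converse}
There are $\delta_0,c>0$ such that for all $\beta,\lambda>0$ and $|\mu|\le1$:
\begin{itemize}
\item[{\rm a)}] if for every $q$ some periodic Gibbs distribution is $\delta_0$-close to $s_q$, then $\kappa\ge c$;
\item[{\rm b)}] if $V$ is the Potts potential and $\beta e^{\beta\lambda}\le c$, then the Gibbs distribution is unique.
\end{itemize}
\end{theorem}

Fix a small $\delta$, and let $\lambda_c(\beta)$ be the least $\lambda'\ge0$ such that the conclusion of Theorem~\ref{main} holds for all $\lambda>\lambda'$. The two theorems give \eqref{asym}. For the anisotropic planar Ising model, Onsager's critical curve \cite{O} is exactly $\kappa=2$.

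For $d=1$ the Peierls condition follows from the finiteness of the set of periodic ground states \cite[Section 5]{PPP}. Proposition~\ref{example} shows that for $d\ge2$ the theorem fails without it.

\section{Proof of Theorem \ref{main}}

We represent the laminated model by a contour model with small non-negative weights on a lattice of blocks. We first show that such a representation determines all periodic phases. We then construct it, separately for strong and for weak coupling.

\subsection{Contours and partition functions}

A \emph{polymer} is a finite non-empty connected set $Y\subset\Z^D$. Its interior $\Int Y$ is the union of the finite components of its complement. Its \emph{hull} is $[Y]=Y\cup\Int Y$, and $|[Y]|\le|Y|^D$. Its \emph{root} is its first site in the lexicographic order. We write $Y\Subset\Lambda$ if $[Y]$ and $\Lambda^c$ are distant.

A \emph{contour model} consists of numbers $e_1,\dots,e_r$ with $\min e_q=0$ and of a set of contours $\gamma$ with weights $\rho(\gamma)\ge0$. A contour has a polymer as its support and a label from $\{1,\dots,r\}$ on each component of the complement. It may carry further data. Its \emph{type} is the label of the infinite component, and $\Int_m\gamma$ is the part of the interior with label $m$. The partition functions are defined by
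\[
Z_q(\Lambda)=\sum_{\cY}e^{-e_q|\Lambda\setminus[\cY]|}\prod_{Y\in\cY}Z_q[Y],\qquad
Z_q[Y]=\sum_\gamma\rho(\gamma)\prod_mZ_m(\Int_m\gamma).
\]
Here $\cY$ runs over the \emph{external families}, that is, families of polymers $Y\Subset\Lambda$ with pairwise distant hulls, and $[\cY]$ is the union of the hulls. The contour $\gamma$ runs over all contours of type $q$ with support $Y$. Let $\rho_q(Y)$ be their total weight. We speak of an \emph{$\eps$-model} if $\rho_q(Y)\le\eps^{|Y|}$ for all $q$ and $Y$.

Contour models will arise in the usual way \cite[Chapter 7]{FV}. Each site has one of the states $1,\dots,r$, or none. It is $q$-correct if all sites within distance $1$ have state $q$. The supports are the components of the set of incorrect sites, and the adjacent correct sites supply the labels. If $D\ge2$ and the weights factorize over contours and correct sites, then $Z_q(\Lambda)$ is the partition function with boundary condition $q$.

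We recall the cluster expansion (\cite{KP}, \cite[Chapter 5]{FV}). Let $0\le w(Y)\le\eps^{|Y|/2}$ with $\eps$ small. For a finite set $\mathcal A$ of polymers, the sum of $\prod w(Y)$ over families of pairwise distant polymers from $\mathcal A$ equals $\exp\sum_X\varphi^w(X)$. The sum runs over \emph{clusters}, which are finite multisets from $\mathcal A$ with connected union. The term $\varphi^w(X)$ is $\prod_{Y\in X}w(Y)$ times a coefficient depending only on $X$. Put $\|X\|=\sum_{Y\in X}|Y|$ and $[X]=\bigcup_{Y\in X}[Y]$, and let the root of $X$ be that of $[X]$. For every fixed $R\ge1$,
\begin{equation}\label{CE}
\sum_{X:\ \dist(x,[X])\le1}|\varphi^w(X)|R^{\|X\|}\to0\quad\text{as }\eps\to0,
\end{equation}
uniformly in $x$ and $w$. We denote the polymer partition function for $\mathcal A=\{Y\Subset\Lambda\}$ by $\Xi^w(\Lambda)$. Grouping terms by their outermost polymers gives
\begin{equation}\label{ext}
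\Xi^w(\Lambda)=\sum_\cY\prod_{Y\in\cY}w(Y)\,\Xi^w(\Int Y).
\end{equation}

\subsection{Contour functionals}\label{trunc}

Consider a periodic $\eps$-model with $\eps\le\eps_0$, where $\eps_0$ is small and depends only on $D$ and $r$. Following \cite{Z}, define by induction on the hull
\[
W_q(Y)=\frac{e^{e_q|Y|}Z_q[Y]}{Z'_q(\Int Y)},\qquad w_q(Y)=\min\{W_q(Y),\eps^{|Y|/2}\},\qquad Z'_q(\Lambda)=e^{-e_q|\Lambda|}\Xi^{w_q}(\Lambda).
\]
Let $\chi_q=w_q/W_q$, with $0/0=1$. Split $Z_q[Y]$ in the proportions $\chi_q(Y)$ and $1-\chi_q(Y)$. By \eqref{ext},
\begin{equation}\label{split}
Z_q(\Lambda)=\sum_\cY Z'_q(\Lambda\setminus[\cY])\prod_{Y\in\cY}(1-\chi_q(Y))Z_q[Y].
\end{equation}

Put $p_q(x)=-e_q+\sum_{\rt X=x}\varphi^{w_q}(X)$. By \eqref{CE}, $\log Z'_q(\Lambda)$ differs from $\sum_{x\in\Lambda}p_q(x)$ by at most $|\partial\Lambda|/2$. Let $p_q$ be the mean of $p_q(x)$ over a period. Then
\begin{equation}\label{bdry}
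\bigl|\log Z'_q(\Lambda)-p_q|\Lambda|\bigr|\le|\partial\Lambda|
\end{equation}
if the model is translation invariant. The same holds if the oscillation of $p_q(x)$ is small enough in terms of the period, because only the period cells that meet $\partial\Lambda$ contribute an additional error. Set $p=\max_qp_q$ and $a_q=p-p_q$. Since $-e_q\le p_q\le1-e_q$, we have $p\ge0$ and $e_q\le1+a_q$.

The next lemma is a form of the basic estimate of \cite{Z}.

\begin{lemma}\label{basic}
If \eqref{bdry} holds, then
\[
Z_q(\Lambda)\le e^{p|\Lambda|+|\partial\Lambda|},\qquad W_q(Y)\le\rho_q(Y)\,e^{(r+2)|Y|+a_q|[Y]|}.
\]
If $a_q=0$, then $\chi_q\equiv1$ and $Z_q=Z'_q$. For any $R$, if $\eps$ is small enough in terms of $R$, then
\begin{equation}\label{unstable}
\sum_{\rt Y=x,\ \chi_q(Y)<1}(R\eps)^{|Y|}\le1-e^{-a_q}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $|\Lambda|$. For $Y\Subset\Lambda$ the induction hypothesis gives
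\begin{equation}\label{ZY}
Z_q[Y]\le\rho_q(Y)\,e^{r|Y|+p|\Int Y|}.
\end{equation}
Together with \eqref{bdry} this yields the bound on $W_q(Y)$. Hence $\chi_q(Y)<1$ implies $a_q|Y|^D>1$. The polymers $Y\Subset\Lambda$ therefore contribute to \eqref{unstable} at most
\[
\min(1,a_q)\sum_{\rt Y=x}|Y|^D(R\eps)^{|Y|}\le\tfrac12\min(1,a_q)\le1-e^{-a_q}.
\]
By \eqref{split}, \eqref{bdry} and \eqref{ZY},
\[
Z_q(\Lambda)\le e^{p|\Lambda|+|\partial\Lambda|}\sum_\cY e^{-a_q|\Lambda\setminus[\cY]|}\prod_{Y\in\cY}(e^{r+1}\eps)^{|Y|},
\]
where only polymers with $\chi_q<1$ occur. Generate $\cY$ by scanning $\Lambda$ in lexicographic order. A site outside the hulls already chosen is either left empty, with weight $e^{-a_q}$, or becomes the root of a new polymer. At every step the options have total weight at most $1$. So the last sum is at most $1$, which closes the induction.
\end{proof}

\subsection{Aggregations and pure phases}

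Fix $\beta,\lambda,\mu$. A \emph{test} consists of a subgroup $G\subset\Z^{d+1}$ of finite index, a box $\Delta$, and a function $0\le f\le1$ of the spins in $\Delta$. Let $f_g$ be the translate of $f$ by $g$. For $t\ge0$, let $\cP(t)$ be the pressure of the laminated model with the extra factor $\prod_{g\in G}(1+tf_g)$ in its Boltzmann weight. This function is $1$-Lipschitz, and
\begin{equation}\label{tangent}
\cP'(0+)=(\Z^{d+1}:G)^{-1}\max\{\nu(f):\ \nu\text{ is a $G$-invariant Gibbs distribution}\}.
\end{equation}

\begin{definition}
Let $0<\eta\le\eps_0$. An \emph{$\eta$-aggregation} is a partition of $\Z^{d+1}$ into a lattice of equal boxes of volume $b$, called \emph{blocks}, together with periodic contour models on the lattice of blocks, given for every test and depending on $t$, with the following properties.
\begin{itemize}
\item[{\rm(A1)}] The contour weights are monomials in $t$. Those of degree $0$, with the numbers $e_q$, form a translation invariant $\eta$-model that depends neither on the test nor on $t$. Those of degree $1$ are linear in $f$ for fixed $G$ and $\Delta$.
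\item[{\rm(A2)}] For $t\le t_0=c_\Delta/b$ the model is an $\eps_0$-model, and $|\Lambda|^{-1}\log Z_q(\Lambda)\to b\cP(t)+\mathrm{const}$ along cubes. The additive constant does not depend on $q$ or $t$. The number $c_\Delta\in(0,1]$ does not depend on $\eta,\beta,\lambda,\mu$.
\item[{\rm(A3)}] For $G=\Z^{d+1}$, $\Delta=\{0\}$ and $f=\mathbf 1\{s(0)=q\}$, the model is translation invariant. If $Y_0$ is a cube of $3^{d+1}$ blocks, the coefficient of $t$ in $\rho_q(Y_0)$ is at least $(1-\eta)b\,e^{-e_q|Y_0|}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{phases}
Let $\delta<1/2$, and suppose that an $\eta$-aggregation exists with $\eta$ small enough in terms of $\delta$. Then there are a non-empty set $Q\subset\{1,\dots,r\}$ and ergodic translation invariant Gibbs distributions $\nu_q$, $q\in Q$, such that $\nu_q$ is $\delta$-close to $q$. Their convex hull is the set of all periodic Gibbs distributions.
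\end{lemma}

\begin{proof}
Fix a test and apply Section~\ref{trunc} with $\eps=\eps_0$. Let $Q=\{q:a_q=0\text{ at }t=0\}$. This set does not depend on the test. By induction the weights $w_q(Y)$ are continuous in $t$, and by \eqref{CE} so are the $p_q(x)$. Hence \eqref{bdry} holds for $t\le t_1$, with some $t_1\in(0,t_0]$. For the tests in (A3) we take $t_1=t_0$. Lemma~\ref{basic} and (A2) give
\[
p(t)=b\cP(t)+\mathrm{const},\qquad p(t)\le p(0)+bt\qquad(t\le t_1).
\]

\emph{The derivative of the pressure.} Let $q\in Q$ and $t_Y=t_1/|[Y]|$. The functions
\[
N_Y(t)=e^{e_q|Y|-p(0)|\Int Y|}Z_q[Y],\qquad D_Y(t)=e^{-p(0)|\Int Y|}Z_q(\Int Y)
\]
are power series in $t$ with non-negative coefficients. For $t\le t_Y$, Lemma~\ref{basic} and \eqref{ZY} give
\begin{equation}\label{ND}
N_Y(t)\le e\,(e^{r+1}\eps_0)^{|Y|},\qquad e^{-|Y|}\le D_Y(0)\le D_Y(t)\le e^{1+|Y|}.
\end{equation}
It follows by induction on the hull that $w_q(Y)=N_Y/D_Y$ for $t\le t_Y$. Indeed, no polymer inside $Y$ is truncated, so $Z'_q(\Int Y)=Z_q(\Int Y)$ by \eqref{split}, and $N_Y/D_Y\le\eps_0^{|Y|/2}$ by \eqref{ND}.

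By convexity, the increments of $N_Y$ and $D_Y$ on $[0,t]$ are at most $t/t_Y$ times the upper bounds in \eqref{ND}. Therefore
\[
|w_q(Y;t)-w_q(Y;0)|\le(t/t_Y)\,\eps_0^{|Y|/2},
\]
and for $t>t_Y$ this inequality is trivial.

The derivative of $\log\Xi^w(\Lambda)$ in $w(Y)$ is the probability that all polymers of the gas are distant from $Y$. By \eqref{CE} it has an infinite volume limit, continuous under pointwise convergence of the weights. Call this limit $\pi_q(Y)$ when $w=w_q(\cdot\,;0)$. Interpolate linearly between the weights at $0$ and at $t$. Dominated convergence shows that $p_q$ has the right derivative
\[
\ell_q(f)=\operatorname*{mean}_x\sum_{\rt Y=x}\pi_q(Y)\,(N_Y/D_Y)'(0)
\]
at $t=0$. By (A1) it is linear in $f$. Indices outside $Q$ do not attain $\max_qp_q$ for small $t$. Thus
\begin{equation}\label{support}
b\,\cP'(0+)=\max_{q\in Q}\ell_q(f).
\end{equation}

\emph{Existence.} Take the test from (A3) with $q\in Q$. At $t=0$, Lemma~\ref{basic} gives $w_q(Y)\le(e^{r+2}\eta)^{|Y|}$. A union bound then gives $\pi_q(Y_0)\ge1-C\eta$. In
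\[
(N_Y/D_Y)'(0)=N_Y'(0)/D_Y(0)-w_q(Y;0)\,D'_Y(0)/D_Y(0)
\]
the first term is non-negative, and it is at least $(1-\eta)b$ for $Y=Y_0$. By \eqref{ND} and convexity, $D'_Y(0)/D_Y(0)\le e^{1+2|Y|}|[Y]|\,b/c_{\{0\}}$. Hence $\ell_q(f)\ge(1-C\eta)b$. By \eqref{tangent} and \eqref{support}, some ergodic Gibbs distribution $\nu_q$ has $\nu_q(s(0)=q)\ge1-\delta$. These distributions are distinct, and so mutually singular.

\emph{Completeness.} Fix $G$ and $\Delta$. The marginals on $\Delta$ of the $G$-invariant Gibbs distributions form a compact convex set of probability vectors. By \eqref{tangent} and \eqref{support}, its support function on $\{0<f<1\}$ is a maximum of $|Q|$ linear forms. Every exposed point is exposed by such an $f$. It is then the gradient of the support function at $f$, so it is one of these forms. A compact convex set in finite dimension is the closed convex hull of its exposed points, so our set has dimension at most $|Q|-1$.

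Since $\Delta$ is arbitrary, the set of $G$-invariant Gibbs distributions also has dimension at most $|Q|-1$. It therefore lies in the affine hull of the $\nu_q$. Mutual singularity forces the coefficients to be non-negative.
\end{proof}

\subsection{Vertical aggregation}

Put $\tilde h_\mu=h_\mu-\min_qE_q(\mu)$. This function is non-negative at correct sites. By \eqref{peierls} we can fix $\mu_0$ so that
\begin{equation}\label{peierlsmu}
\sum_{x\in I(s)}\tilde h_\mu(s,x)\ge\tfrac12\theta|I(s)|\qquad(|\mu|\le\mu_0)
\end{equation}
for all finite perturbations of ground states. In this subsection and the next, Boltzmann weights are formed with $\tilde h_\mu$.

\begin{lemma}\label{vert}
For every $\eta\le\eps_0$ there is $C_1>1$ such that an $\eta$-aggregation exists whenever $|\mu|\le\mu_0$ and $\min(\beta,1)e^{Kv}\ge C_1$. In this case $P(0)\le C\eta\min(\beta,1)$.
\end{lemma}

\begin{proof}
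Define $R$ by $e^2|S|R^{-1/3^{d+1}}=\eta$, and let $A=\max(1,2\theta^{-1}\log R)$. The blocks are vertical columns of height $b=\lceil A/\beta\rceil$. For $C_1$ large we have $b|S|Re^{-Kv}\le1$.

Expand $\prod_g(1+tf_g)$, and call the boxes $\Delta+g$ whose terms $tf_g$ are chosen \emph{marks}. A block has state $q$ if all its spins equal $q$ and it meets no mark. A contour is a component $Y$ of the set of incorrect blocks, with the spins and marks in it. Assign each vertical bond to its lower end. The weights then factorize, and a $q$-correct block has weight $e^{-e_q}$ with $e_q=b\beta(E_q-\min_mE_m)$. For a cube $\Lambda$, $Z_q(\Lambda)$ is an ordinary partition function with boundary condition $q$. This gives (A1) and the limit in (A2). The $b$ positions of a single mark in a block give (A3).

Consider the configuration whose only contour is a given one, with support $Y$. Let $n_1$ be the number of its columns that consist of horizontally incorrect sites. Let $n_2$ be the number of \emph{jumps}, that is, vertical bonds with unequal spins, and $n_3$ the number of marks. If the neighbourhood of an incorrect block contains no jump and meets no mark, then that block is counted in $n_1$. Hence
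\[
|Y|\le3^{d+1}(n_1+n_2+|\Delta|n_3).
\]
By \eqref{peierlsmu}, applied in every layer, the contour has weight at most $R^{-n_1}e^{-Kvn_2}t^{n_3}$.

The contour is determined by the bottom spins of its columns, the positions and new values of the jumps, and the marks. Multiplying its weight by $R^{n_1+n_2+|\Delta|n_3}$ and summing, we obtain
\[
R^{|Y|/3^{d+1}}\rho_q(Y)\le|S|^{|Y|}\bigl(1+|S|Re^{-Kv}\bigr)^{b|Y|}\bigl(1+tR^{|\Delta|}\bigr)^{b|Y|}\le(e^2|S|)^{|Y|}
\]
for $tb\le R^{-|\Delta|}$. So at $t=0$ we have an $\eta$-model. The same estimate holds with the smaller number $R_0$ that corresponds to $\eps_0$ in place of $\eta$. This gives (A2) with $c_\Delta=R_0^{-|\Delta|}$.

For $\mu=0$ and $t=0$, choose $q$ with $a_q=0$. By Lemma~\ref{basic}, $bP(0)=p_q\le\sum_{\rt Y=0}w_q(Y)\le C\eta$. Finally, $1/b\le\min(\beta,1)$.
\end{proof}

\subsection{Horizontal aggregation}

\begin{lemma}\label{hor}
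For all $\eta\le\eps_0$ and $K_0>0$ there are $\beta_0\ge1$ and $C_2$ such that an $\eta$-aggregation exists whenever $\beta\ge\beta_0$, $0<K\le K_0$, $\mu\in U$ and, if $d=1$, $Ke^{\beta\sigma}\ge C_2$. In this case $P(0)\le\eta$.
\end{lemma}

\begin{proof}
Given the boundary condition, a configuration of a layer is determined by $I(s)$ and its values there. Dropping the vertical interaction and using \eqref{peierls}, we get $P(0)\le|S|e^{-\beta\theta}$. This proves the last assertion.

Define $M$ by $e^6r^{3^{d+1}}M^{-1/3^{d+1}}=\eta$, and put
\[
R=eM^{2^d},\qquad A=\max(K_0,v^{-1}\log M),\qquad L=\lceil(A/K)^{1/d}\rceil .
\]
The blocks are cubes of side $L$ lying in one layer. Thus $b=L^d$ and $A\le Kb\le2^dA$. Below, $\beta$ is large in terms of $\eta$ and $K_0$, uniformly in $L$.

\medskip\noindent\emph{Step 1. One layer.}
A horizontal contour $\gamma$ is a component of $I(s)$, with the spins within distance $1$ of it. Write $|\gamma|$ for the size of its support. Its weight is $\rho(\gamma)=\exp(-\beta\sum\tilde h_\mu)$, with the sum taken over the support, and $e_q=\beta(E_q-\min_mE_m)$. For $d\ge2$, \eqref{peierlsmu} shows that this is a $\zeta$-model with $\zeta=|S|^{3^d}e^{-\beta\theta/2}$. In this proof $w_q,\chi_q,p_q,p,a_q$ refer to this model, truncated with $\eps=\zeta$.

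For $d=1$ we define these quantities using only the contours with the same label on both sides. Since $\beta|\mu|\le1$, the $e_q$ are bounded and $\chi_q\equiv1$. The other contours are \emph{walls}, and the type of a wall is its left label. Take $g$ from \eqref{gauge} for the function $\sigma(\cdot,\cdot)$, and multiply the weight of each wall from $q$ to $q'$ by $e^{-\beta(g(q)-g(q'))}$. These factors cancel in a layer with equal boundary conditions at its two ends. By \eqref{gauge} and \eqref{wall}, the new weight is at most
\[
\exp\bigl(-\beta\sigma-\beta\theta(|\gamma|-C)_++C|\gamma|\bigr).
\]
Hence the sum of $\rho(\gamma)R^{|\gamma|}$ over walls with a given root is at most $C(R)e^{-\beta\sigma}$. This is at most $1/(2b)$ if $C_2=4AC(R)$.

For a contour of type $q$ with support $Y$ put $\tilde\chi(\gamma)=\chi_q(Y)\mathbf 1\{\diam Y<L\}$, except that $\tilde\chi=0$ for walls. Then
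\begin{equation}\label{kraft}
e^{-a_q}+\sum_{\gamma\text{ of type }q,\ \rt\gamma=x}(1-\tilde\chi(\gamma))\rho(\gamma)R^{|\gamma|}\le1+1/b .
\end{equation}
Indeed, the walls contribute at most $1/(2b)$, and \eqref{unstable} covers the contours with $\chi_q<1$. The remaining ones have $|Y|>L$ and contribute at most $b^{-1}\sum_{\rt Y=x}|Y|^d(R\zeta)^{|Y|}\le1/(2b)$.

\medskip\noindent\emph{Step 2. Droplets.}
Let $\Lambda^\circ$ be a box made of blocks. Consider the configurations that equal a fixed ground state outside $\Lambda^\circ$ and have all their horizontally incorrect sites in $\Lambda^\circ$. For every horizontal contour write $1=\tilde\chi+(1-\tilde\chi)$, and call it \emph{small} or \emph{large} according to the term chosen. Sum over the choices inside the outermost small contours.

An outermost small contour, together with all the spins in its hull, is a \emph{droplet}. Replacing the spins in each droplet by its type gives a configuration $s^\circ$ with only large contours. The contours of $s^\circ$ have weights $(1-\tilde\chi)\rho$, and its $q$-correct sites have weights $e^{-e_q}$. Given $s^\circ$, the droplets of type $q$ in a layer form an arbitrary external family in the set of $q$-correct sites, with hulls in $\Lambda^\circ$. Relative to $s^\circ$, the droplets of type $q$ with support $Y$, $\diam Y<L$, have total weight
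\begin{equation}\label{drop}
\chi_q(Y)e^{e_q|[Y]|}Z_q[Y]=w_q(Y)\,\Xi^{w_q}(\Int Y).
\end{equation}

\medskip\noindent\emph{Step 3. Marks.}
For a vertical bond $j$, let $n_j\in\{0,1,2\}$ be the number of its ends that lie in hulls of droplets. Define $y_j$ by
\[
e^{-KV(s_j)}=e^{-KV(s^\circ_j)}\,e^{-K\bar Vn_j}\,(1+y_j),
\]
where $s_j$ is the pair of spins on $j$. Then $y_j=0$ if $n_j=0$, and always $0\le y_j\le\bar y:=e^{3K\bar V}-1$. The product $\bar yb$ is bounded in terms of $A$ and $K_0$. The factors $e^{-K\bar Vn_j}$ multiply the weight of each droplet by $e^{-2K\bar V|[Y]|}$.

Discard the factors $1+y_j$ and $1+tf_g$ whose bond or box is not contained in $\Lambda^\circ$. This does not affect the pressure. Expand the remaining product, and call the chosen bonds and boxes \emph{marks}. A droplet is \emph{pinned} if its hull meets a mark, and \emph{free} otherwise. The weights of the marks depend only on $s^\circ$ and the pinned droplets.

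\medskip\noindent\emph{Step 4. Summation over free droplets.}
Put $z_q(Y)=0$ if $\diam Y\ge L$. For the other polymers define $z_q$ inductively by
\[
z_q(Y)\,\Xi^{z_q}(\Int Y)=e^{-2K\bar V|[Y]|}\,w_q(Y)\,\Xi^{w_q}(\Int Y).
\]
By \eqref{ext}, the ratio $\Xi^{z_q}(\Int Y)/\Xi^{w_q}(\Int Y)$ lies between $e^{-2K\bar V|\Int Y|}$ and $1$. Hence
\begin{equation}\label{zw}
e^{-2K\bar V|[Y]|}w_q(Y)\le z_q(Y)\le w_q(Y)\qquad(\diam Y<L).
\end{equation}

Fix $s^\circ$, the marks and the pinned droplets. A polymer $Y$ of type $q$ in a layer is \emph{allowed} if $[Y]$ meets no mark, and all sites of that layer within distance $1$ of $[Y]$ are $q$-correct in $s^\circ$ and lie outside the pinned hulls. By \eqref{ext}, the sum over free droplets is the product, over layers and types, of the partition functions of allowed polymers in $\Lambda^\circ$ with weights $z_q$. It equals $\exp\sum\varphi(X)$, where $\varphi=\varphi^{z_q}$ and the sum is over clusters of allowed polymers in $\Lambda^\circ$. Each cluster has one layer and one type.

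Call $X$ \emph{short} if $\|X\|\le L$, and \emph{long} otherwise. For every long cluster in $\Lambda^\circ$, allowed or not, write
\[
e^{\varphi(X)\mathbf 1\{X\text{ allowed}\}}=e^{-|\varphi(X)|}(1+y_X),\qquad0\le y_X\le4|\varphi(X)|.
\]
(A shift of this kind, which keeps the weights positive, is used in \cite{DKS}.) The first factors multiply to a constant, which we drop. Expand the product of the second factors.

The short clusters are attached to their roots. Thus a $q$-correct site $x$ of $s^\circ$ has weight
\begin{equation}\label{site}
\exp\Bigl(-e_q+\sum_{X\text{ short, allowed},\ \rt X=x}\varphi(X)\Bigr).
\end{equation}
Let $e^{\psi_q}$ be its value when all short clusters of type $q$ rooted at $x$ are allowed. By \eqref{zw} and \eqref{CE},
\begin{equation}\label{psi}
|\psi_q-p_q|\le(2K\bar V+1/b)\sum_{\rt X=x}\|X\|^d\,|\varphi^{w_q}(X)|\le1/b .
\end{equation}

\medskip\noindent\emph{Step 5. The contour model on blocks.}
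A term of our expansion consists of $s^\circ$ and of \emph{objects} of four kinds: the large contours of $s^\circ$, the pinned droplets, the marks, and the chosen long clusters. A large contour occupies its support and a mark occupies its sites. Droplets and clusters occupy their hulls. The size $|o|$ of an object is the size of the support for contours and droplets, the number of sites for marks, and $\|X\|$ for clusters. Each object meets a connected set of at most $2^d|o|$ blocks.

On a block met by no object, $s^\circ$ equals some ground state $q$, and we give the block state $q$. A block contour is a component $T$ of the set of incorrect blocks, with $s^\circ$ and all the objects in it. The weight of an object, and all constraints on it, are determined by the objects and the values of $s^\circ$ within distance $1$ of it. The factor \eqref{site} is determined by the block of $x$ and the adjacent blocks. So the weight of a term factorizes over block contours and correct blocks. Divide by $e^\psi$ for each site, where $\psi=\max_q\psi_q$. We obtain a contour model in which a $q$-correct block has weight $e^{-b(\psi-\psi_q)}$. It depends on $t$ and $f$ as required in (A1).

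Let $\Lambda$ be a cube of blocks, and let $\Lambda^\circ$ be obtained by removing its two outermost shells. The terms of the block partition function in $\Lambda$ are exactly the terms constructed above. Apart from the constant factors we have removed, their weights differ only by the short clusters rooted in $\Lambda$ but not contained in $\Lambda^\circ$. This is a factor $e^{O(|\partial\Lambda|)}$, uniformly over the terms. All terms are non-negative, so the limit in (A2) follows.

A single one-site mark in the ground state $q$ removes only the short clusters whose hull contains that site. By \eqref{CE} they change the weight by a factor of at least $1-\eta$. This gives (A3).

\medskip\noindent\emph{Step 6. The weight of block contours.}
Fix a support $T$. Let $n$ be the number of pairs of blocks, one directly above the other, that both have states and whose states differ. Adjacent blocks of one layer cannot have different states. Therefore
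\[
|T|\le3^{d+1}\Bigl(n+2^d\sum_o|o|\Bigr).
\]
The factors $e^{-KV(s_j^\circ)}$ contribute at most $e^{-Kvbn}\le M^{-n}$.

Consider a short cluster of type $q$ rooted at a $q$-correct site outside the pinned hulls. If it is not allowed, its hull comes within distance $1$ of a mark, or of the support of a large contour or a pinned droplet. By \eqref{CE}, such clusters cause a total correction of at most $\prod_oe^{|o|}$.

Inside a pinned hull the factor \eqref{site} is $e^{-e_q}$. Combine these factors with the weight of the droplet, and take out $e^{p_q|[Y]|}$. By \eqref{drop} and \eqref{bdry}, the resulting \emph{reduced weights} of the droplets with given $q$ and $Y$ add up to at most $(e\sqrt\zeta)^{|Y|}$.

Now use \eqref{psi} and $p\ge0$. The weight of the block contour, multiplied by $M^{|T|/3^{d+1}}$, is at most
\begin{equation}\label{total}
e^{2|T|}\prod_{x}e^{-a_{s^\circ(x)}}\prod_oR^{|o|}u(o).
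\end{equation}
Here $x$ runs over the correct sites of $s^\circ$ in the blocks of $T$. The factor $u(o)$ is $(1-\tilde\chi)\rho$ for a large contour, the reduced weight for a droplet, $\bar y$ for a bond, $t$ for a box, and $4|\varphi|$ for a cluster. We sum \eqref{total} in three stages.

First, the long clusters give a factor of at most $e^{|T|}$. This follows from \eqref{CE}, since there are $b|T|$ possible roots and $\|X\|^d>b$.

Second, we sum over marks and pinned droplets. Order all possible marks, and attach each pinned droplet to the first chosen mark that it meets. Every marked bond touches a pinned hull, and a hull touches at most $2b$ vertical bonds. So the sum over marked bonds with no attached droplet is bounded by a factor $e^{2bR^2\bar y}$ for each droplet. With this factor included, the total weight of the droplets whose hull contains a given site $x$ is at most
\[
\xi=r\,e^{2bR^2\bar y}\sum_{Y:\ x\in[Y]}(eR\sqrt\zeta)^{|Y|}.
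\]
Since $b\bar y$ is bounded, $\xi\to0$ as $\beta\to\infty$, uniformly in $L$. A bond with a non-empty set of attached droplets contributes at most $R^2\bar y((1+\xi)^2-1)$. A box with its attached droplets contributes at most $tR^{|\Delta|}(1+\xi)^{|\Delta|}$. Thus for $tb\le(2R)^{-|\Delta|}$ this stage gives at most
\[
(1+3\xi R^2\bar y)^{b|T|}\bigl(1+t(2R)^{|\Delta|}\bigr)^{b|T|}\le e^{2|T|}.
\]

Third, we sum over $s^\circ$. Fix the labels of the blocks adjacent to $T$, which can be done in at most $r^{3^{d+1}|T|}$ ways. Scan the sites of $T$ in each layer in lexicographic order, skipping the supports of the contours already found. At a site $x$, the value $q=s^\circ(x)$ is known: the preceding site of its row is either correct with a known label, or lies in a known contour. The site $x$ is then either $q$-correct, or the root of a new large contour of type $q$. By \eqref{kraft}, the scan contributes at most $(1+1/b)^{b|T|}\le e^{|T|}$.

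The contours with support $T$ therefore have total weight at most
\[
\bigl(e^6r^{3^{d+1}}M^{-1/3^{d+1}}\bigr)^{|T|}=\eta^{|T|}.
\]
Step 6 remains valid, for the same blocks, with the smaller numbers $M_0,R_0$ that correspond to $\eps_0$ in place of $\eta$. This gives (A2) with $c_\Delta=(2R_0)^{-|\Delta|}$.
\end{proof}

\subsection{Phase diagram}\label{diagram}

Given $\delta$, choose a small $\eta$. Take $C_1$ from Lemma~\ref{vert}, put $K_0=v^{-1}\log C_1$, and take $\beta_0,C_2$ from Lemma~\ref{hor}. If $\kappa$ is large enough, one of the two lemmas applies to all $\mu\in U$:
\begin{itemize}
\item If $\beta\le\beta_0$, then $\min(\beta,1)e^{Kv}\ge c(\beta_0)\kappa$, and Lemma~\ref{vert} applies.
\item If $\beta>\beta_0$ and $K\ge K_0$, then Lemma~\ref{vert} applies directly.
\item If $\beta>\beta_0$ and $K<K_0$, then Lemma~\ref{hor} applies, since for $d=1$ we have $Ke^{\beta\sigma}\ge c(K_0)\kappa$.
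\end{itemize}
So Lemma~\ref{phases} describes the periodic Gibbs distributions in terms of a set $Q(\mu)$, and $P(0)\le C\eta\min(\beta,1)$.

It remains to construct $J$. For $\mu\in\R^{r-1}$ let
\[
P_q(\mu)=\max\{F_\mu(\nu):\ \nu\text{ is translation invariant and $\delta$-close to }q\}.
\]
The maximum exists because entropy is upper semicontinuous. For $\mu\in U$, Lemma~\ref{phases} and the variational principle show that $P_q(\mu)=P(\mu)$ exactly when $q\in Q(\mu)$. Put
\[
J_q(\mu)=\max_mP_m(\mu)-P_q(\mu).
\]
Assertions a) and b) follow.

For every $\nu$ in the definition of $P_q$, the affine function $F_\mu(\nu)+\beta E_q(\mu)$ has gradient at most $C\beta\delta$. Hence $P_q+\beta E_q$ is $C\beta\delta$-Lipschitz. Also $0\le P_q(0)\le P(0)$. Thus $\mu\mapsto\beta^{-1}(P_q-P_r)_{q<r}$ is the sum of a fixed linear automorphism and a $C\delta$-Lipschitz map. For small $\delta$ it is a bi-Lipschitz homeomorphism of $\R^{r-1}$, and its only zero $\mu^*$ satisfies
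\begin{equation}\label{mustar}
|\mu^*|\le CP(0)/\beta .
\end{equation}
This paragraph is valid for all $\beta,\lambda>0$.

In our case \eqref{mustar} gives $|\mu^*|\le C\eta\min(1,1/\beta)$, so $\mu^*\in U$ for small $\eta$. Finally, the map $(u_q)_{q<r}\mapsto(\max_mu_m-u_q)_{q\le r}$, with $u_r=0$, is a bi-Lipschitz homeomorphism of $\R^{r-1}$ onto $O_r$. So $J$ maps $U$ onto a neighbourhood of the origin, as claimed. \qed

\section{Necessity of the hypotheses}

This section proves Theorem~\ref{converse} and then examines the Peierls condition. By averaging over translations, we may assume that the distributions in part a) are translation invariant in the normal form, and $\delta$-close to the ground states for a small fixed $\delta$.

Let $\nu$ be a translation invariant Gibbs distribution, and let $\nu'$ be its marginal on a coordinate line. Split $\beta h_\mu+KV$ into a part $u$ that depends only on the spins of this line, and a remainder with oscillation at most $\omega$. Let $\mathfrak p$ be the pressure of the one-dimensional model with energy $u$. Then
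\begin{equation}\label{line}
\ent(\nu')-\nu'(u)\ge\mathfrak p-\omega .
\end{equation}
To see this, compare $\nu$ in the variational principle with the product of the equilibrium states of $u$ on all parallel lines, and use $\ent(\nu)\le\ent(\nu')$.

\subsection{High temperatures}

Let $\nu'$ be a stationary distribution on $S^\Z$ whose one-site marginal $m$ has $m(q)\ge1-\delta$. Let $k(a,a')$ be the conditional probability of $s(1)=a'$ given $s(0)=a$. The specific entropy is at most the entropy of $s(1)$ given $s(0)$. Stationarity and Jensen's inequality give
\begin{equation}\label{jensen}
\begin{aligned}
\ent(\nu')-K\nu'(V)&\le\nu'\biggl(\log\frac{e^{-KV(s(0),s(1))}\sqrt{m(s(1))/m(s(0))}}{k(s(0),s(1))}\biggr)\\
&\le\log\sum_{a,a'}\sqrt{m(a)m(a')}\,e^{-KV(a,a')}\le|S|^2\sqrt\delta\,e^{-Kv}.
\end{aligned}
\end{equation}

Apply \eqref{line} to a vertical line, with $u=KV$ and $\omega=C\beta$. Keeping only the diagonal and an optimal cycle in the transfer matrix $(e^{-KV(a,a')})$, we see that $\mathfrak p\ge\log(1+e^{-Kv})\ge e^{-Kv}/2$. If $|S|^2\sqrt\delta\le1/4$, it follows that
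\begin{equation}\label{low1}
\beta e^{Kv}\ge c .
\end{equation}
This is part a) for $d\ge2$.

For part b) we use the original spins and a standard percolation coupling (cf.\ \cite{GHM}). Up to a constant, the Boltzmann factor of each interaction term has the form $(1-\alpha)+\alpha\phi(s)$ with $0\le\phi\le1$. Here $\alpha=1-e^{-K}$ for vertical bonds, and $\alpha\le C\beta$ for horizontal terms. Expand the product, and call a term \emph{active} if its second summand is chosen. Given the spins, the terms are active independently, each with probability at most its $\alpha$.

In the independent percolation of terms with probabilities $\alpha$, the vertical run through a site has mean size at most $2e^K$. Comparison with a branching process shows that all clusters are finite if $\beta e^K$ is small.

Take two boundary conditions on a box, and declare the exterior of the box infected. Reveal one by one, in both systems, the activity of the terms that meet both the infected set and its complement. Use a common uniform variable for each term. If that variable is at most $\alpha$, infect all sites of the term. Otherwise the term is inactive in both systems. When the process stops, the spins on the uninfected set have in both systems the Gibbs distribution with free boundary conditions. The probability that a fixed finite set is infected tends to $0$ as the box grows. This proves b).

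\subsection{$\boldsymbol{(1+1)}$-laminated models}

Let $d=1$, and assume the hypothesis of part a). We show that
\begin{equation}\label{low2}
Ke^{\beta\sigma}\ge c .
\end{equation}
All the $P_q(\mu)$ equal $P(\mu)$, so $\mu=\mu^*$. Since $P(0)\le\log|S|$, \eqref{mustar} gives $\beta|\mu|\le C$.

Apply \eqref{line} to a layer, with $u=\beta h_\mu$ and $\omega=K\bar V$. Here $\mathfrak p\le C$. The transfer matrix $\mathsf T$ acts on the pairs $X_j=(s(j),s(j+1))$ and is irreducible. If $\phi$ is its positive right eigenvector, then
\[
\Pi(x,x')=e^{-\mathfrak p}\,\mathsf T(x,x')\phi(x')/\phi(x)
\]
is a Markov kernel. Compare the law of $(X_0,\dots,X_n)$ under $\nu'$ with that of the $\Pi$-chain with the same initial law. Their relative entropy is at most
\[
n\bigl(\mathfrak p+\nu'(u)-\ent(\nu')\bigr)\le nK\bar V .
\]
Take $n=\lfloor2\delta^2/(K\bar V)\rfloor$. By Pinsker's inequality the two laws differ by at most $\delta$ on every event. Write $\bar q=(q,q)$. Using the distribution close to $q$, we find for $\delta\le1/50$ that
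\begin{equation}\label{stay}
\Pi^j(\bar q,\bar q)\ge1-5\delta\ge9/10\qquad(j\le n,\ 1\le q\le r).
\end{equation}

Take a cycle of ground states, of length $k$, that realizes $\sigma$. Choose a constant $m$ such that each $\sigma(q,q')$ is realized by a path of $m$ steps from $\bar q$ to $\bar q'$. In the product of the numbers $\Pi^m(\bar q,\bar q')$ along the cycle, the factors $\phi$ cancel. So this product is at least $(ce^{-\beta\sigma})^k$, and
\[
\Pi^m(\bar q,\bar q')\ge ce^{-\beta\sigma}\quad\text{for some }q\ne q'.
\]

Start the chain at $\bar q$, and let $\tau$ be the hitting time of $\bar q'$. By \eqref{stay},
\[
\tfrac9{10}\Pr(\tau\le n)\le\Pi^n(\bar q,\bar q')\le\tfrac1{10}.
\]
The events $\{\tau>jm,\ X_{jm}=\bar q,\ X_{(j+1)m}=\bar q'\}$, for $0\le j<\lfloor n/m\rfloor$, are disjoint. Each has probability at least $(\frac9{10}-\frac19)ce^{-\beta\sigma}$. Hence $n+1\le Ce^{\beta\sigma}$, which is \eqref{low2}.

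If $\beta\ge1$, then $\kappa\ge(1-e^{-\sigma})vKe^{\beta\sigma}\ge c$. If $\beta<1$, then \eqref{low2} bounds $K$ from below, so $\kappa\ge c\beta e^{Kv}$ and \eqref{low1} applies. This completes the proof of Theorem~\ref{converse}. \qed

\subsection{Peierls condition}

\begin{proposition}\label{example}
For every $d\ge2$ there are $\delta>0$ and a non-degenerate nearest neighbour family $H^0+\mu H_1$, where $H^0$ has exactly two periodic ground states, with the following property. With the Potts vertical potential, there are no $\beta,\lambda>0$ and $\mu\in\R$ at which each of the two ground states has a $\delta$-close periodic Gibbs distribution.
\end{proposition}

\begin{proof}
Let $\mathcal T$ be a finite set of Wang tiles that tiles the plane, but not periodically \cite{B}. Put $S=\{+,-\}\cup(\mathcal T\times\{0,1\})$. A nearest neighbour pair has energy $0$ if both spins are $+$, if both are $-$, or if they carry matching tiles. In the directions after the second, matching means that the tiles are equal. All other pairs have energy $1$. A periodic ground state has zero specific energy, so it is one of the constants $\pm$. Let $H_1$ be the one-site potential equal to $\mp1$ on $\pm$ and to $0$ on tiles.

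Suppose that both Gibbs distributions exist, and average them over translations. Some mixture of the two gives $H_1$ mean zero. Since $H^0\ge0$ and entropy is affine, \eqref{jensen} gives $P(\mu)\le|S|^2\sqrt\delta\,e^{-K}$.

On the other hand, take a translation invariant random tiling and repeat it in all layers. Let the bits on the vertical lines be independent stationary two-state Potts chains with coupling $K$. This distribution shows that $P(\mu)\ge\log(1+e^{-K})\ge e^{-K}/2$. For small $\delta$ the two bounds are incompatible.
\end{proof}

\end{document}
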